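\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{A short proof of the cominuscule Horn recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purbhoo and Sottile showed that a product of Schubert classes on a
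cominuscule flag variety is non-zero exactly when it satisfies
inequalities indexed by non-zero products on smaller cominuscule flag
varieties. We give a short proof of their theorem, uniform in the Lie
type, which uses neither induction nor the combinatorics of root
systems. One dimension count on an orbit of the Levi subgroup produces
a violated inequality for every vanishing product. The proof also shows
that the largest violation equals the excess dimension of a general
intersection of tangent spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Which products of Schubert classes on a flag variety are non-zero?
Equivalently, for which Schubert varieties $X_1,\dotsc,X_s$ do general
translates $g_1X_1,\dotsc,g_sX_s$ have a point in common? For
Grassmannians the answer is the recursive system of inequalities
proposed by Horn~\cite{Ho} and established by Klyachko~\cite{Kly} and
Knutson and Tao~\cite{KT}. Belkale~\cite{Be} proved this geometrically,
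by studying the tangent spaces of the Schubert varieties at a common
point. His argument was reworked by Purbhoo~\cite{Pu2} and by Berline,
Vergne, and Walter~\cite{BVW}, and extended to quivers in~\cite{BaVW}.

Purbhoo and Sottile~\cite{PS} found a recursion for all cominuscule flag
varieties $G/P$. A Levi subgroup $L$ of $P$ acts on the tangent space
$V=\frg/\frp$. The tangent spaces to its orbits have parabolic
stabilizers $Q\subset L$, and the standard ones among these form a finite
set $M(P)$. Each such $Q$ determines a vector space $\frs_Q$, and each
pair of Schubert varieties $X\subset G/P$ and $Y\subset L/Q$ determines
an integer $C(X,Y)$, which is computed by counting roots. Their result,
stated precisely as Theorem~\ref{T:main} below, is the following.

\begin{thm*}[Purbhoo and Sottile]
Let $G/P$ be cominuscule, where $G$ has simple semisimple part. General
translates of $X_1,\dotsc,X_s$ meet if and only if
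\[
  C(X_1,Y_1)+\dotsb+C(X_s,Y_s)\ \leq\ \dim\frs_Q
\]
whenever $Q\in M(P)$ and $Y_1,\dotsc,Y_s$ are Schubert varieties of $L/Q$
whose general translates meet in a non-empty finite set.
\end{thm*}

The only earlier proof that we know is the original one. It deduces
from a vanishing product on $G/P$ a vanishing product on a smaller
cominuscule variety $G'/P'$, applies the theorem there by induction, and
carries the violated inequality back to $G/P$. These steps rest on
sixteen auxiliary results about root systems.

We show that the violated inequality can be read off directly. We begin
as in~\cite{Be,PS}, with general $L$-translates $U_1,\dotsc,U_s\subset V$
of the tangent spaces to the Schubert varieties, and with the orbit $O$
of a general vector $v$ in $T=\bigcap_iU_i$. The observation that
shortens the proof is that $T\cap O$ is dense in $T$, so Kleiman's
theorem on $O$ computes the dimension of $T$ itself. Writing
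$A=\frl\cdot v$ for the tangent space to $O$, this gives
\[
  \sum_i\codim(U_i+A)-\codim A\ \geq\ \sum_i\codim U_i-\codim T\,.
\]
When the product vanishes, the right side is positive, and the left side
is the amount by which one of the inequalities of the theorem fails. The
model for this count is Schofield's formula for extensions between
general representations of a quiver~\cite[Section~5]{Sch}. Everything
that we need to know about $A$ comes from the eigenspaces of one
$\mathfrak{sl}_2$-triple.

Section~\ref{S:background} fixes notation and lists the standard results
that we use. Section~\ref{S:statement} states the theorem together with a
numerical refinement, and shows that the inequalities are necessary.
Section~\ref{S:proof} shows that they are sufficient.
Section~\ref{S:compare} compares the argument with its predecessors, and
the Appendix contains the $\mathfrak{sl}_2$ computation. No result
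of~\cite{PS} is assumed.

\section{Notation and background}\label{S:background}

We work over the complex numbers. A statement holds for \emph{general}
points of an irreducible variety if it holds on a dense Zariski open set.

\subsection{Parabolic subgroups}
Let $G$ be a connected reductive group with simple semisimple part. Its
center acts trivially on all the spaces below, so we may and do assume
that $G$ is simple. Fix a maximal torus, a Borel subgroup, and a
parabolic subgroup $H\subset B\subset P$. Let $N_P$ be the unipotent
radical of $P$, let $L\supset H$ be its Levi subgroup, and put
$B_L=B\cap L$. A parabolic subgroup $Q$ of $L$ is \emph{standard} if it
contains $B_L$. Each parabolic subgroup $Q$ of $L$ gives a parabolic
subgroup $R=QN_P$ of $G$.

Lie algebras are written in fraktur, and the adjoint action of $g\in G$
is written $x\mapsto gx$. For any parabolic subgroup $R$ of $G$, the
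nilradical $\frn_R$ is the orthogonal space $\frr^\perp$ for the Killing
form, and so it is dual to $\frg/\frr$. The annihilator of a subspace
$U\subset\frg/\frr$ is $U^\ann\subset\frn_R$. We write $Z(\frn_R)$ for
the center of $\frn_R$, and $V$ for $\frg/\frp$.

\subsection{Schubert varieties and their conormal spaces}
Let $W$ be the Weyl group of $G$, and let $W^P$ be the set of shortest
representatives of the cosets $W/W_L$. Each $\pi\in W^P$ satisfies
$\pi B_L\pi^{-1}\subset B$. It indexes the Schubert cell
$X^\circ_\pi=B\pi P/P$, whose closure is $X_\pi$. The translate
$\pi^{-1}X^\circ_\pi$ passes through $eP$, where its tangent and conormal
spaces are
\[
  T_\pi=(\pi^{-1}\frb+\frp)/\frp
  \qquad\text{and}\qquad
  \frc_\pi:=T_\pi^\ann=\pi^{-1}\frn_B\cap\frn_P\,.
\]
Both are stable under $B_L$. For a standard parabolic subgroup
$Q\subset L$, the set $W^Q$ of shortest representatives of $W_L/W_Q$
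likewise indexes the Schubert cells $Y^\circ_\lambda=B_L\lambda Q/Q$ of
$L/Q$ and their closures $Y_\lambda$.

\subsection{General translates}
We use Kleiman's theorem~\cite{Kl} in the following form.

\begin{prop}[Kleiman]\label{P:Kleiman}
Let a connected algebraic group $K$ act transitively on a variety $O$,
and let $C_1,\dotsc,C_s\subset O$ be irreducible and locally closed. For
general $(k_1,\dotsc,k_s)\in K^s$, the intersection $\bigcap_ik_iC_i$ is
empty or has pure codimension $\sum_i\codim C_i$ in $O$. If the $C_i$ are
smooth, it is transverse at each of its points.
\end{prop}

Following~\cite{PS}, we call a list $\pi_1,\dotsc,\pi_s\in W^P$ a
\emph{Schubert position} for $G/P$. It is \emph{feasible} if general
translates of the $X_{\pi_i}$ meet, and \emph{top-degree} if their
codimensions add up to $\dim G/P$. The same words apply to $L/Q$.

As $G/P$ is projective, the tuples $(g_i)\in G^s$ with
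$\bigcap_ig_iX_{\pi_i}\neq\emptyset$ form a closed set. Thus for a
feasible position \emph{all} translates meet, and for an infeasible one
general translates do not. By Proposition~\ref{P:Kleiman}, the product
$\prod_i[X_{\pi_i}]$ in cohomology is the class of an effective cycle
whose support is a general intersection. It is therefore non-zero exactly
when the position is feasible.

\subsection{Levi orbits in the cominuscule case}\label{S:comin}
From now on $G/P$ is \emph{cominuscule}: $P$ is maximal, and the simple
root that it omits has coefficient $1$ in the highest root. Sorting the
root spaces by the coefficient of this simple root gives a grading
\[
  \frg=\frg_{-1}\oplus\frg_0\oplus\frg_1\,,\qquad
  \frg_{-1}=\frn_P\,,\quad \frg_0=\frl\,,\quad \frg_1\simeq V\,.
\]
In particular $N_P$ is abelian, so it acts trivially on $\frn_P$. The
tangent space at $v\in V$ to the orbit $L\cdot v$ is $\frl\cdot v$, and
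we put $Q_v=\Stab_L(\frl\cdot v)$. The next proposition is proved in the
Appendix.

\begin{prop}\label{P:orbits}
Let $G/P$ be cominuscule and let $v\in V$.
\begin{enumerate}
\item[(i)] $L$ has finitely many orbits on $V$.
\item[(ii)] $Q_v$ is a parabolic subgroup of $L$ with abelian unipotent
  radical.
\item[(iii)] If $\frl\cdot v\neq V$, then
  $(\frl\cdot v)^\ann=Z(\frn_R)$, where $R=Q_vN_P$.
\end{enumerate}
\end{prop}

\section{The main theorem and necessity of the inequalities}
\label{S:statement}

\subsection{Statement of results}
Let $M(P)$ consist of those groups $Q_v$ which are standard. We allow
$v=0$, so that $L\in M(P)$; this is the set written $M(P)\cup\{L\}$
in~\cite{PS}. For $Q\in M(P)$ put $R=QN_P$ and $\frs_Q=Z(\frn_R)$. This
is a $Q$-stable subspace of $\frn_P$. Indeed $\frs_L=\frn_P$, and for
$Q\neq L$ we may apply Proposition~\ref{P:orbits}(iii).

Let $\varphi_R\colon\frg/\frr\to\frs_Q^*$ be dual to the inclusion
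$\frs_Q\subset\frn_R$. For $\pi\in W^P$ and $\lambda\in W^Q$, let
$T_{\pi\lambda}=((\pi\lambda)^{-1}\frb+\frr)/\frr$ be the tangent space
at $eR$ to the translated cell $(\pi\lambda)^{-1}B\pi\lambda R/R$, and
set
\[
  |\pi|_\lambda\ :=\ \codim\varphi_R(T_{\pi\lambda})\,.
\]
This is the number $C(X_\pi,Y_\lambda)$ of the Introduction.

\begin{thm}[{\cite[Theorem~4]{PS}}]\label{T:main}
For a Schubert position $\pi_1,\dotsc,\pi_s$ on the cominuscule flag
variety $G/P$, the following are equivalent.
\begin{enumerate}
\item[(i)] The position is feasible.
\item[(ii)] For each $Q\in M(P)$ and each feasible position
  $\lambda_1,\dotsc,\lambda_s$ for $L/Q$,
  \begin{equation}\label{E:ineq}
    \sum_{i=1}^s|\pi_i|_{\lambda_i}\ \leq\ \dim\frs_Q\,.
  \end{equation}
\item[(iii)] Inequality~\eqref{E:ineq} holds for each $Q\in M(P)$ and
  each feasible top-degree position for $L/Q$.
\end{enumerate}
\end{thm}

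\begin{remark}
By Proposition~\ref{P:orbits}(ii), each $L/Q$ is a product of cominuscule
flag varieties of simple groups of smaller rank. A position on a product
is feasible when it is feasible on every factor, so the theorem is a
recursion.
\end{remark}

It takes no more work to measure by how much the inequalities fail. For
$l_1,\dotsc,l_s\in L$, the kernel of the addition map
$\bigoplus_il_i\frc_{\pi_i}\to\frn_P$ has dimension
\begin{equation}\label{E:excess}
  \sum_i\codim T_{\pi_i}\ -\ \codim\bigcap_il_iT_{\pi_i}\,.
\end{equation}
The \emph{excess} $\delta\geq0$ of $\pi_1,\dotsc,\pi_s$ is the least
value of~\eqref{E:excess}, which is also its value for general $(l_i)$.

\begin{thm}\label{T:excess}
Let $\pi_1,\dotsc,\pi_s$ have excess $\delta$.
\begin{enumerate}
\item[(i)] For each $Q\in M(P)$ and each feasible position
  $\lambda_1,\dotsc,\lambda_s$ for $L/Q$,
  \[
    \sum_{i=1}^s|\pi_i|_{\lambda_i}-\dim\frs_Q\ \leq\ \delta\,.
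  \]
\item[(ii)] If $\delta>0$, then equality holds for some $Q\in M(P)$ and
  some feasible top-degree position for $L/Q$.
\end{enumerate}
\end{thm}

\subsection{The local criterion}
Theorem~\ref{T:main} is immediate from Theorem~\ref{T:excess} and the
following well-known criterion~\cite{Be,BK,Pu1,PS}, whose usual proof we
include.

\begin{prop}\label{P:local}
A Schubert position for $G/P$ is feasible if and only if its excess is
zero.
\end{prop}

\begin{proof}
If~\eqref{E:excess} vanishes, then the manifolds
$l_i\pi_i^{-1}X^\circ_{\pi_i}$ are transverse at $eP$. By the implicit
function theorem they still meet after small translations. So the
$g_iX_{\pi_i}$ meet for all $(g_i)$ in a non-empty Euclidean open subset
of $G^s$. Such a set is Zariski dense, and the position is feasible.

Conversely, take a feasible position and general $(g_i)\in G^s$. By
Proposition~\ref{P:Kleiman}, the boundaries of the cells meet
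$\bigcap_ig_iX_{\pi_i}$ in sets of smaller dimension. Hence the cells
$g_iX^\circ_{\pi_i}$ have a common point, and they are transverse there.
Translate this point to $eP$. Then $g_i\in p_i\pi_i^{-1}B$ for some
$p_i\in P$, and transversality says that the sum of the conormal spaces
$p_i\frc_{\pi_i}$ is direct. As $N_P$ acts trivially on $\frn_P$, we may
replace each $p_i$ by an element of $L$. Thus $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:excess}(i)}
We first express $|\pi|_\lambda$ through a semicontinuous function on
$L/Q$.

\begin{lemma}\label{L:semi}
Let $Q\in M(P)$, $\pi\in W^P$, $\lambda\in W^Q$, and $k\in L$. If
$kQ\in Y_\lambda$, then
\[
  \dim(\frc_\pi\cap k\frs_Q)\ \geq\ |\pi|_\lambda\,,
\]
with equality if $kQ\in Y^\circ_\lambda$. In particular,
$|\pi|_\mu\geq|\pi|_\lambda$ whenever $Y_\mu\subset Y_\lambda$.
\end{lemma}

\begin{proof}
The annihilator of $\varphi_R(T_{\pi\lambda})$ in $\frs_Q$ is
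$(\pi\lambda)^{-1}\frn_B\cap\frs_Q$. Translating by $\lambda$ and using
$\lambda\frs_Q\subset\frn_P$, we get
$|\pi|_\lambda=\dim(\frc_\pi\cap\lambda\frs_Q)$. The function
$kQ\mapsto\dim(\frc_\pi\cap k\frs_Q)$ is constant on $B_L$-orbits,
because $\frc_\pi$ is $B_L$-stable, so it equals $|\pi|_\lambda$ on
$Y^\circ_\lambda$. Being upper semicontinuous, it is at least
$|\pi|_\lambda$ on the closure.
\end{proof}

To prove Theorem~\ref{T:excess}(i), choose $l_1,\dotsc,l_s$ for
which~\eqref{E:excess} equals $\delta$. Since
$\lambda_1,\dotsc,\lambda_s$ is feasible, there is a point
$kQ\in\bigcap_il_iY_{\lambda_i}$. By Lemma~\ref{L:semi}, the space
$D_i=l_i\frc_{\pi_i}\cap k\frs_Q$ has dimension at least
$|\pi_i|_{\lambda_i}$. The kernel of the addition map
$\bigoplus_iD_i\to k\frs_Q$ therefore has dimension at least
$\sum_i|\pi_i|_{\lambda_i}-\dim\frs_Q$. It lies in the kernel of
$\bigoplus_il_i\frc_{\pi_i}\to\frn_P$, which has dimension
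$\delta$.\hfill\qed

\section{Proof of Theorem~\ref{T:excess}(ii)}\label{S:proof}

\subsection{A dimension count}
The following lemma applies to any connected algebraic group $L$ and any
representation $V$ on which it has finitely many orbits. Codimensions are
taken in $V$.

\begin{lemma}\label{L:count}
Let $T_1,\dotsc,T_s\subset V$ be linear subspaces and let
$(l_1,\dotsc,l_s)\in L^s$ be general. Put $U_i=l_iT_i$ and
$T=\bigcap_iU_i$. Then there is a vector $v\in T$ for which
$A=\frl\cdot v$ satisfies
\begin{equation}\label{E:count}
  \sum_i\codim(U_i+A)-\codim A\ \geq\ \sum_i\codim U_i-\codim T\,.
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many ways to choose an orbit $O$ and an irreducible
component $C_i$ of each $T_i\cap O$. We may therefore assume that $(l_i)$
satisfies the conclusion of Proposition~\ref{P:Kleiman} for all these
choices at once.

Since $T$ is irreducible, some orbit $O$ meets it in a dense open subset.
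Take $v\in T\cap O$, so that $A$ is the tangent space to $O$ at $v$ and
$\dim A=\dim O$. The irreducible set $T\cap O$ lies in $l_iC_i$ for some
component $C_i$ of $T_i\cap O$, and hence $T\cap O=\bigcap_il_iC_i$. The
Zariski tangent space to $l_iC_i$ at $v$ lies in $U_i\cap A$, so
$\dim C_i\leq\dim(U_i\cap A)$. Now Proposition~\ref{P:Kleiman} gives
\begin{align*}
  \codim T-\codim A
   &\ =\ \dim O-\dim(T\cap O)\ =\ \sum_i(\dim O-\dim C_i)\\
   &\ \geq\ \sum_i\bigl(\dim A-\dim(U_i\cap A)\bigr)\\
   &\ =\ \sum_i\bigl(\codim U_i-\codim(U_i+A)\bigr)\,,
\end{align*}
which is~\eqref{E:count}.
\end{proof}

\subsection{The violated inequality}\label{S:violated}
Suppose that $\delta>0$. By Proposition~\ref{P:orbits}(i), we may apply
Lemma~\ref{L:count} to the subspaces $T_{\pi_i}$. In choosing the general
tuple $(l_i)$, we also require that
$\bigcap_il_iY_{\lambda_i}=\emptyset$ for every $Q\in M(P)$ and every
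infeasible position $\lambda_1,\dotsc,\lambda_s$ for $L/Q$. These are
finitely many dense open conditions. In terms of
annihilators,~\eqref{E:count} gives
\begin{equation}\label{E:dual}
  \sum_i\dim(l_i\frc_{\pi_i}\cap A^\ann)-\dim A^\ann\ \geq\ \delta\,.
\end{equation}
In particular $A^\ann\neq0$. By Proposition~\ref{P:orbits}(ii) there is
$k\in L$ such that $Q:=k^{-1}Q_vk=Q_{k^{-1}v}$ is standard. Then
$Q\in M(P)$, and $A^\ann=k\frs_Q$ by Proposition~\ref{P:orbits}(iii).

Define $\lambda_i\in W^Q$ by $l_i^{-1}kQ\in Y^\circ_{\lambda_i}$. The
varieties $l_iY_{\lambda_i}$ all contain $kQ$, so
$\lambda_1,\dotsc,\lambda_s$ is feasible by the choice of $(l_i)$. By
Lemma~\ref{L:semi}, inequality~\eqref{E:dual} reads
\begin{equation}\label{E:violated}
  \sum_i|\pi_i|_{\lambda_i}-\dim\frs_Q\ \geq\ \delta\,.
\end{equation}

\subsection{Reduction to top degree}
Among the feasible positions for $L/Q$ which satisfy~\eqref{E:violated},
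take one with $\sum_i\dim Y_{\lambda_i}$ minimal. Suppose that it is not
top-degree. Then $\prod_i[Y_{\lambda_i}]$ is the class of a non-zero
effective cycle of positive dimension, so its product with a hyperplane
class $\eta$ is non-zero. By Chevalley's formula~\cite{Ch},
$\eta\cdot[Y_{\lambda_1}]$ is a linear combination of classes $[Y_\mu]$
with $Y_\mu\subsetneq Y_{\lambda_1}$. For one such $\mu$, the position
$\mu,\lambda_2,\dotsc,\lambda_s$ must be feasible. It
satisfies~\eqref{E:violated} by Lemma~\ref{L:semi}, contrary to
minimality.

So the position is top-degree, and~\eqref{E:violated} is an equality by
Theorem~\ref{T:excess}(i). This proves Theorem~\ref{T:excess}(ii), and
with it Theorem~\ref{T:main}.\hfill\qed

\section{Comparison with earlier arguments}\label{S:compare}

\subsection{The proof of Purbhoo and Sottile}
The vector $v$, the quotient $V/A$, and the position
$\lambda_1,\dotsc,\lambda_s$ of Section~\ref{S:violated} all come from
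the first stage of the proof in~\cite{PS}. There, Kleiman's theorem on
$O$ is used to show that the images of the $U_i$ in $V/A$ are not
transverse. This yields a violated inequality if those images meet only
in $0$, and the induction in~\cite{PS} is built for the case when they do
not.

That case does not arise. In the notation of Section~\ref{S:violated},
the addition map $\bigoplus_i(l_i\frc_{\pi_i}\cap A^\ann)\to A^\ann$ has
kernel of dimension at most $\delta$, so it is onto by~\eqref{E:dual}.
Dually, the images of the $U_i$ meet only in $0$. This is why we need no
smaller variety $G'/P'$, and never have to show that subspaces of $V/A$
are in general position.

The use of Chevalley's formula to reach top degree is also
from~\cite{PS}. Lemma~\ref{L:semi} replaces the comparison of inversion
sets which is used there in that step, and also the lifting of feasible
positions to $G/R$ in the proof of necessity.

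\subsection{Grassmannians and quivers}
For a Grassmannian we have $V=\Hom(E,F)$, where $E$ is the subspace and
$F$ the quotient. The orbits are given by rank, and the idea of applying
Kleiman's theorem to each of them is Belkale's~\cite{Be}. The space $A$
consists of the maps which send $\ker v$ into the image of $v$, so that
$V/A=\Hom(\ker v,\coker v)$. Lemma~\ref{L:count} is thus an analog of
Schofield's formula
\[
  \operatorname{ext}(\alpha,\beta)\ =\
  -\langle\alpha-\gamma,\,\beta-\gamma\rangle\,,
\]
in which $\langle\,,\rangle$ is the Euler form of a quiver, and $\gamma$
is the rank of a general map between general representations of
dimensions $\alpha$ and $\beta$~\cite[Section~5]{Sch}. The classical Horn
inequalities treated in~\cite{Be,BVW,Pu2} form a different system, which
comes from the quotient $\Hom(\ker v,F)$.

For example, let $\dim E=\dim F=2$ and take the two distinct Schubert
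classes of codimension two. Then $U_1$ consists of the maps with image in
a given line and $U_2$ of the maps which kill a given line. Their
intersection is spanned by a map $v$ of rank one, so $\delta=2+2-3=1$.
The hyperplane $A$ contains both $U_1$ and $U_2$, and the inequality
which fails is $1+1\leq1$.

\appendix
\section{Proof of Proposition~\ref{P:orbits}}

The bigrading below is standard; see for example~\cite[Section~3.3]{MN}.
Part~(i) is well known~\cite{RRS}, and we prove it by the classical
argument for nilpotent orbits~\cite{Ko}. Parts~(ii) and~(iii) are
obtained in~\cite{PS} from orthogonal sequences of long roots.

Identify $V$ with $\frg_1$, so that $v$ is a nilpotent element of $\frg$.
If $v=0$, put $h=0$. Otherwise the Jacobson--Morozov theorem gives
$h'\in[v,\frg]$ with $[h',v]=2v$. The component $h\in\frg_0$ of $h'$ has
the same two properties, since $v$ is homogeneous. By Morozov's lemma,
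any pair $v,h$ with these two properties extends to an
$\mathfrak{sl}_2$-triple. (For both results see
\cite[Ch.~VIII, \S11, no.~2]{Bou}.)

Put $\frg_{i,j}=\{x\in\frg_i\mid[h,x]=jx\}$. This is a bigrading of
$\frg$ by integers, $v$ has bidegree $(1,2)$, and the Killing form pairs
$\frg_{i,j}$ with $\frg_{-i,-j}$. By the representation theory of
$\mathfrak{sl}_2$, for $j\geq0$ the map
\begin{equation}\label{E:sl2}
  (\ad v)^j\ \colon\ \frg_{i-j,-j}\ \longrightarrow\ \frg_{i,j}
\end{equation}
is an isomorphism. So $\frg_{i,j}\simeq\frg_{i-j,-j}$ for either sign of
$j$, and $\frg_{i,j}=0$ unless $|i|\leq1$ and $|i-j|\leq1$. That is,
\begin{align*}
  V      &\ =\ \frg_{1,0}\oplus\frg_{1,1}\oplus\frg_{1,2}\,,\\
  \frl   &\ =\ \frg_{0,-1}\oplus\frg_{0,0}\oplus\frg_{0,1}\,,\\
  \frn_P &\ =\ \frg_{-1,-2}\oplus\frg_{-1,-1}\oplus\frg_{-1,0}\,.
\end{align*}
Taking $i=1$ and $j=1,2$ in~\eqref{E:sl2} shows that
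$[\frg_{0,-1},v]=\frg_{1,1}$ and $[\frg_{0,0},v]=\frg_{1,2}$. Since
$[\frg_{0,1},v]\subset\frg_{1,3}=0$, we conclude that
\begin{equation}\label{E:tangent}
  \frl\cdot v=\frg_{1,1}\oplus\frg_{1,2}
  \qquad\text{and}\qquad
  (\frl\cdot v)^\ann=\frg_{-1,0}\,.
\end{equation}

\smallskip
(i) Conjugate $v$ and the semisimple element $h$ by $L$ so that
$h\in\frh$. Every root takes an integer value between $-2$ and $2$ on
$h$, which leaves finitely many possibilities for $h$. Given $h$, the
equality $[\frg_{0,0},v]=\frg_{1,2}$ says that the orbit of $v$ under the
centralizer of $h$ in $L$ is open in the vector space $\frg_{1,2}$. There
is at most one open orbit, so $h$ determines $L\cdot v$.

\smallskip
(ii) By~\eqref{E:tangent}, the parabolic subalgebra
$\frg_{0,0}\oplus\frg_{0,1}$ of $\frl$ preserves $\frl\cdot v$. Hence
$Q_v$ is parabolic. For $R=Q_vN_P$ we have
$\frr\supset\frn_P\oplus\frg_{0,0}\oplus\frg_{0,1}$, and so
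\begin{equation}\label{E:nil}
  \frn_P\ \subset\ \frn_R=\frr^\perp\ \subset\ \frn_P\oplus\frg_{0,1}\,.
\end{equation}
The Lie algebra $\frn_R\cap\frl$ of the unipotent radical of $Q_v$ thus
lies in $\frg_{0,1}$, which is abelian because $\frg_{0,2}=0$.

\smallskip
(iii) The space $\frg_{-1,0}=(\frl\cdot v)^\ann$ is non-zero by
hypothesis, and it is stable under $Q_v$ and $N_P$. It commutes with
$\frn_P$, and also with $\frg_{0,1}$ because $\frg_{-1,1}=0$.
By~\eqref{E:nil}, it is a non-zero $R$-submodule of $Z(\frn_R)$.

It remains to see that $Z(\frn_R)$ is irreducible. The group $R$ acts on
it through its reductive quotient, so it is a direct sum of irreducible
modules. Each summand contains a line stable under a fixed Borel subgroup
of $G$ contained in $R$. The irreducible $G$-module $\frg$ has only one
such line, so there is only one summand.\hfill\qed

\begin{thebibliography}{99}

\bibitem{BaVW}
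V.~Baldoni, M.~Vergne, and M.~Walter, \emph{Horn conditions for quiver
subrepresentations and the moment map}, arXiv:1901.07194.

\bibitem{Be}
P.~Belkale, \emph{Geometric proofs of Horn and saturation conjectures},
J. Algebraic Geom. \textbf{15} (2006), 133--173.

\bibitem{BK}
P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in
cohomology of flag varieties}, Invent. Math. \textbf{166} (2006),
185--228.

\bibitem{BVW}
N.~Berline, M.~Vergne, and M.~Walter, \emph{The Horn inequalities from a
geometric point of view}, arXiv:1611.06917.

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer,
2005.

\bibitem{Ch}
C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces
$G/B$}, Proc. Sympos. Pure Math. \textbf{56}, Part~1, Amer. Math. Soc.,
1994, 1--23.

\bibitem{Ho}
A.~Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J.
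Math. \textbf{12} (1962), 225--241.

\bibitem{Kl}
S.~L. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Kly}
A.~A. Klyachko, \emph{Stable bundles, representation theory and Hermitian
operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

\bibitem{KT}
A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb{C})$
tensor products I: Proof of the saturation conjecture}, J. Amer. Math.
Soc. \textbf{12} (1999), 1055--1090.

\bibitem{Ko}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81}
(1959), 973--1032.

\bibitem{MN}
K.~Melnick and K.~Neusser, \emph{Strongly essential flows on irreducible
parabolic geometries}, arXiv:1410.4647.

\bibitem{Pu1}
K.~Purbhoo, \emph{Vanishing and nonvanishing criteria in Schubert
calculus}, Int. Math. Res. Not. (2006), Art. ID 24590.

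\bibitem{Pu2}
K.~Purbhoo, \emph{Two-step flag manifolds and the Horn conjecture},
arXiv:math/0603131.

\bibitem{PS}
K.~Purbhoo and F.~Sottile, \emph{The recursive nature of cominuscule
Schubert calculus}, Adv. Math. \textbf{217} (2008), 1962--2004;
arXiv:math/0607669.

\bibitem{RRS}
R.~Richardson, G.~R\"ohrle, and R.~Steinberg, \emph{Parabolic subgroups
with abelian unipotent radical}, Invent. Math. \textbf{110} (1992),
649--671.

\bibitem{Sch}
A.~Schofield, \emph{General representations of quivers}, Proc. London
Math. Soc. (3) \textbf{65} (1992), 46--64.

\end{thebibliography}

\end{document}
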